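\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\rk{\mathrm{rk}}
\def\Sel{\mathrm{Sel}}
\def\Frob{\mathrm{Frob}}
\def\res{\mathrm{res}}
\def\disc{\mathrm{disc}}
\def\too{\longrightarrow}

\title[Large Shafarevich-Tate groups for most elliptic curves]
{Large Shafarevich-Tate groups for most elliptic curves over a fixed number field}
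\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian group and let $\epsilon>0$. We construct a number field $K$ such that $\Sh(E/K)$ contains $G$ for all elliptic curves $E/\Q$ outside a set of upper density at most $\epsilon$, the curves being ordered by height. If $G$ has prime exponent $p$, then $K$ has degree $2p$. The proof rests on a lower bound for Shafarevich-Tate groups over ramified extensions which needs no information about the Mordell-Weil ranks over those extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. The torsors under $A$ that have a point over every completion of $K$ form the \emph{Shafarevich-Tate group}
$$
\Sh(A/K) := \ker\Big(H^1(K,A) \to \prod_w H^1(K_w,A)\Big).
$$
Heuristic models \cite{BKLPR} predict that every finite abelian group embeds in $\Sh(E/\Q)$ for a positive proportion of elliptic curves $E/\Q$. Much less has been proved. The group $\Sh(E/\Q)[p]$ is known to be unbounded for $p=2,3,5,7,13$ (see \cite{Cassels,Bolling,Kramer,Fisher,Matsuno1}), but it is an open question whether infinitely many primes occur at all \cite[\S1]{BC}.

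All primes become accessible after an extension of the ground field. Following work of Kloosterman \cite{Kloosterman}, Matsuno \cite{Matsuno2} fixed a cyclic field $K$ of degree $p$ and constructed curves $E/\Q$ with $\Sh(E/K)[p]$ arbitrarily large. For quadratic $K$ and $p=2$, Yu \cite{Yu} found such curves among the quadratic twists of a given curve. Twist families have since been studied in much greater depth; see \cite{BKLOS,MP,Smith,KY}. The families in these results have density zero among all elliptic curves.

One may instead fix the curve and vary the field. This was done by Clark and Sharif \cite{CS}, and for abelian varieties by Creutz \cite{Creutz}. Ouyang and Xie \cite{OX} proved that, for any given abelian variety, $(\Z/n\Z)^r$ embeds in its Shafarevich-Tate group over a suitable cyclic extension of degree $n$. Here the extension is chosen after the variety and depends on it.

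In this paper we choose the field first, and obtain large Shafarevich-Tate groups for nearly all elliptic curves at once. Densities of sets of elliptic curves over $\Q$ refer to the ordering by naive height. For $n=\prod p^{a}$, put
$$
n^* := \prod p^{2a-1},
$$
so that $n^*=n$ when $n$ is squarefree. Our main theorem is the following.

\begin{thm}
\label{main}
Let $G$ be a finite abelian group of exponent $n\ge2$, and let $\epsilon>0$. There is a number field $K$ of degree $2n^*$ such that the elliptic curves $E/\Q$ for which $\Sh(E/K)$ has a subgroup isomorphic to $G$ have lower density at least $1-\epsilon$.
\end{thm}

\begin{cor}
For every prime $p$ and every $r>0$, there is a number field $K$ of degree $2p$ such that at least $99.9\%$ of all elliptic curves $E/\Q$ satisfy
$$
\dim_{\F_p}\left(\Sh(E/K)[p]\right) > r.
$$
\end{cor}

As far as we know, for $p\ge7$ there was no number field over which a positive proportion of the curves $E/\Q$ had been shown to have even one element of order $p$ in the Shafarevich-Tate group.

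We prove a more precise statement, which also covers higher dimensions. For an abelian group $B$, let $\rk_n(B)$ be the supremum of the integers $r$ such that $(\Z/n\Z)^r$ embeds in $B$. Let $\cH_g$ be the family of Jacobians of the curves $y^2=f(x)$ over $\Q$ with $f$ monic of degree $2g+1$, ordered by height (Definition \ref{family}). Thus $\cH_1$ is the family of all elliptic curves over $\Q$.

\begin{thm}
\label{sequence}
Let $F$ be a quadratic field and let $n\ge2$. There are extensions $K_1,K_2,\ldots$ of $F$ of degree $n^*$, with $\log|\disc(K_t)| = O(t\log 2t)$, that have the following properties.
\begin{enumerate}
\item For every nonzero principally polarized abelian variety $A/\Q$,
$$
\liminf_{t\to\infty} \frac{\rk_n(\Sh(A/K_t))}{t} > 0.
$$
\item For every $g\ge1$ there are $c,C>0$ such that, for all $t$, the set
$$
\left\{J\in\cH_g : \rk_n(\Sh(J/K_t)) < ct\right\}
$$
has upper density at most $Ce^{-ct}$.
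\end{enumerate}
\end{thm}

If we replace lower density by upper density, we can halve the degree and take the field to be cyclic.

\begin{thm}
\label{cyclic}
Let $G$, $n$ and $\epsilon$ be as in Theorem \ref{main}. There is a cyclic field $K$ of degree $n^*$ such that the elliptic curves $E/\Q$ for which $\Sh(E/K)$ has a subgroup isomorphic to $G$ have upper density at least $1-\epsilon$.
\end{thm}

\begin{rem}
These results are unconditional. Finiteness of Shafarevich-Tate groups is neither assumed nor proved. We do not settle the question over $\Q$ itself; see Remark \ref{last}.
\end{rem}

\begin{rem}
The linear growth in Theorem \ref{sequence}(ii) cannot be improved in general. Take $n=2$ and $g=1$. Our bound on the discriminant shows that $O(t)$ primes ramify in $K_t$, and a theorem of Paterson \cite[\S\S1.2, 1.5]{Paterson} then shows that the average dimension of $\Sel_2(E/K_t)$ is $O(t)$.
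\end{rem}

\subsection{Strategy of the proof}
\label{strategy}
The usual approach starts from the exact sequence
\begin{equation}
\label{descent}
0 \too A(K)/NA(K) \too \Sel_N(A/K) \too \Sh(A/K)[N] \too 0.
\end{equation}
Ramified primes make the middle term large \cite{Matsuno2,Ces}, and one then bounds the rank of $A(K)$. For the fields and families considered here, we have no such bound in general. We replace it by the following inequality, in which only the rank over the base field appears.

\begin{thm}
\label{key}
Let $A$ be a principally polarized abelian variety of dimension $g\ge1$ over a number field $F$. Let $K$ and $K'$ be extensions of $F$ of degree $N\ge2$. Let $T$ be a finite set of primes $v\nmid 2N$ of $F$ such that
\begin{enumerate}
\item $A$ has good reduction at $v$ and $A[2N]\subset A(F_v)$, and
\item $v$ is totally ramified in $K$ and in $K'$, and the completions of $K$ and $K'$ above $v$ are linearly disjoint over $F_v$.
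\end{enumerate}
Then, for every prime $p$ and every $a\ge1$ with $p^{2a-1}\mid N$,
$$
\rk_{p^a}(\Sh(A/K)) + \rk_{p^a}(\Sh(A/K')) \ge 2g|T| - 4g - 2\,\rk(A(F)).
$$
\end{thm}

The argument has three steps.
\begin{enumerate}
\item We drop the Selmer conditions over $F$ at $T$. By global duality, the resulting group has a large image in the local cohomology at $T$. Its elements give classes in $\Sh(A/K)$ and in $\Sh(A/K')$.
\item A class that dies in $\Sh(A/K)$ lies, up to a point of $A(F)$, in a local subgroup determined by the completions of $K$. The subgroups for $K$ and $K'$ meet trivially. Hence many classes survive over one of the two fields, however large the ranks of $A(K)$ and $A(K')$ may be.
\item We take $F$ to be quadratic and $K'$ to be the conjugate of $K$ over $\Q$. If $A$ is defined over $\Q$, then $\Sh(A/K)\cong\Sh(A/K')$, so both groups are large.
\end{enumerate}
The remaining term $\rk(A(F))$ is controlled by the theorems of Bhargava and Shankar \cite{BS} and of Bhargava and Gross \cite{BG}.

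The local subgroups in (ii) are the transverse conditions of Mazur and Rubin \cite{MR}. Their dependence on the ramified local extension was used by Klagsbrun, Mazur and Rubin \cite{KMR}, and by Yu \cite[\S3]{Yu}, to control Selmer ranks of twists. Attaching a class in $H^1(F,A[N])$ to a zero-cycle of degree $N$ on a torsor is standard in work on the period-index problem; see \cite{CS,Creutz}.

\section{Selmer groups over $F$}

In this section and the next, $F$ is a number field, $A/F$ is a principally polarized abelian variety of dimension $g\ge1$, and $N\ge2$. We write $G_k$ for the absolute Galois group of a field $k$. We begin with some facts on finite abelian groups. Note that $\rk_n(B)$ is the minimum of $\rk_{p^a}(B)$ over the prime powers $p^a$ exactly dividing $n$.

\begin{lem}
\label{groups}
Let $p$ be a prime and let $a\ge1$.
\begin{enumerate}
\item On finite abelian groups, $\rk_{p^a}$ is additive in direct sums and does not increase on passing to a subgroup or a quotient.
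\item If $B$ is a finite abelian group and $D\subset B$ is generated by $\rho$ elements, then $\rk_{p^a}(B/D)\ge\rk_{p^a}(B)-\rho$.
\item Suppose that $p^{2a-1}\mid N$. Let $H\cong(\Z/N\Z)^{2h}$ carry a perfect symmetric pairing, and let $L\subset H$ be its own orthogonal complement. Then $\rk_{p^a}(L)\ge h$.
\end{enumerate}
\end{lem}

\begin{proof}
We may replace all groups by their $p$-primary parts. Then $\rk_{p^a}(B)$ is the minimal number of generators of $p^{a-1}B$, which gives (i). For (ii), we have $p^{a-1}(B/D)\cong p^{a-1}B/(D\cap p^{a-1}B)$, and every subgroup of $D$ can be generated by $\rho$ elements.

In (iii) we now have $H\cong(\Z/p^e\Z)^{2h}$ with $e\ge2a-1$. By the elementary divisor theorem, there are integers $0\le e_i\le e$ with
$$
L\cong\bigoplus_{i=1}^{2h}\Z/p^{e_i}\Z, \qquad H/L\cong\bigoplus_{i=1}^{2h}\Z/p^{e-e_i}\Z.
$$
The pairing identifies $H/L$ with the dual of $L$. So the multiset of the $e_i$ is stable under $x\mapsto e-x$. This map sends any $x\le a-1$ to an integer that is at least $a$. Therefore at least half of the $e_i$ are at least $a$.
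\end{proof}

\begin{defn}
For a place $v$ of $F$, let $\res_v:H^1(F,A[N])\to H^1(F_v,A[N])$ be the restriction map, and let $\kappa_v\subset H^1(F_v,A[N])$ be the image of $A(F_v)/NA(F_v)$ under the Kummer map. For a finite set $T$ of primes of $F$, define
$$
\Sel_N^T(A/F) := \left\{\xi\in H^1(F,A[N]) : \res_v(\xi)\in\kappa_v \text{ for all } v\notin T\right\}.
$$
This group is finite, and it is $\Sel_N(A/F)$ when $T$ is empty. Put $\res_T=\bigoplus_{v\in T}\res_v$ and
$$
H_T := \bigoplus_{v\in T}H^1(F_v,A[N]), \qquad L_T := \res_T\left(\Sel_N^T(A/F)\right)\subset H_T.
$$
Let $D_T\subset L_T$ be the image of $A(F)/NA(F)$.
\end{defn}

The polarization gives a perfect alternating Weil pairing on $A[N]$. Taking cup products, we obtain a symmetric pairing on each $H^1(F_v,A[N])$. We use the following results of Tate and Poitou.

\begin{thm}
\label{duality}
\begin{enumerate}
\item For every place $v$, the pairing on $H^1(F_v,A[N])$ is perfect, and $\kappa_v$ is its own orthogonal complement. If $v\nmid N$ is a prime of good reduction, then $\kappa_v$ is the subgroup of unramified classes.
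\item Let $S$ be a finite set of places containing the archimedean places, the primes dividing $N$, and the primes of bad reduction. The classes in $H^1(F,A[N])$ that are unramified outside $S$ map onto a subgroup of $\bigoplus_{v\in S}H^1(F_v,A[N])$ that is its own orthogonal complement for the sum of the local pairings.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Chapter I, \S\S2, 3 and 6]{Milne} for (i), and \cite[Theorem I.4.10]{Milne} for (ii).
\end{proof}

\begin{cor}
\label{selfdual}
The subgroup $L_T$ is its own orthogonal complement in $H_T$.
\end{cor}

\begin{proof}
Choose $S\supset T$ as in Theorem \ref{duality}(ii), and let $I=I^\perp$ be the subgroup described there. Put $U=\bigoplus_{v\in S\setminus T}\kappa_v$. By Theorem \ref{duality}(i), we have $U^\perp=H_T\oplus U$ and $(I\cap U^\perp)+U=L_T\oplus U$. Since $U\subset U^\perp$,
$$
\left((I\cap U^\perp)+U\right)^\perp = (I+U)\cap U^\perp = (I\cap U^\perp)+U.
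$$
So $L_T\oplus U$ is its own orthogonal complement, and the corollary follows.
\end{proof}

\begin{defn}
Let $\cP_N(A/F)$ be the set of primes $v\nmid2N$ of $F$ at which $A$ has good reduction and $A[2N]\subset A(F_v)$.
\end{defn}

If $v\in\cP_N(A/F)$, the Weil pairing shows that $\mu_{N}\subset F_v$. Hence $F_v^\times/(F_v^\times)^N\cong(\Z/N\Z)^2$, and local class field theory gives
\begin{equation}
\label{localH1}
H^1(F_v,A[N]) = \Hom(G_{F_v},A[N]) \cong (\Z/N\Z)^{4g}.
\end{equation}

\begin{prop}
\label{Llarge}
If $T\subset\cP_N(A/F)$ is finite and $p^{2a-1}\mid N$, then
$$
\rk_{p^a}(L_T)\ge 2g|T|.
$$
\end{prop}

\begin{proof}
By \eqref{localH1} and Corollary \ref{selfdual}, Lemma \ref{groups}(iii) applies with $h=2g|T|$.
\end{proof}

\section{Shafarevich-Tate groups over $K$}

Let $K/F$ be an extension of degree $N$, not necessarily Galois. Let $T\subset\cP_N(A/F)$ be a finite set of primes that are totally ramified in $K$. For $v\in T$, write $K_v=K\otimes_FF_v$ for the completion of $K$ at the prime above $v$. The extension $K_v/F_v$ is totally and tamely ramified, so it is generated by an $N$-th root of a uniformizer. As $\mu_N\subset F_v$, it is cyclic.

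\begin{defn}
Define
$$
W_{T,K} := \bigoplus_{v\in T}\ker\left(H^1(F_v,A[N])\to H^1(K_v,A[N])\right)\subset H_T.
$$
\end{defn}

\begin{lem}
\label{restriction}
Restriction to $K$ maps $\Sel_N^T(A/F)$ into $\Sel_N(A/K)$.
\end{lem}

\begin{proof}
Kummer classes restrict to Kummer classes, so only the primes above $T$ need attention. Let $v\in T$. A homomorphism $G_{F_v}\to A[N]$ is trivial on wild inertia, because $v\nmid N$. The tame inertia group of $F_v$ is procyclic, and that of $K_v$ is its subgroup of $N$-th powers. So the homomorphism becomes unramified over $K_v$. By Theorem \ref{duality}(i), applied over $K$, it becomes a Kummer class.
\end{proof}

Combining Lemma \ref{restriction} with \eqref{descent}, we get a homomorphism
$$
\Phi_K:\Sel_N^T(A/F)\too\Sh(A/K).
$$
The next proposition bounds its kernel without reference to the size of $A(K)$.

\begin{prop}
\label{kernel}
We have $\res_T(\ker\Phi_K)\subset (L_T\cap W_{T,K})+D_T$.
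\end{prop}

\begin{proof}
Let $\xi\in\ker\Phi_K$, and let $X$ be a torsor representing the image of $\xi$ in $H^1(F,A)$. Then $X$ has a $K$-point. Let $x_0,\ldots,x_{N-1}\in X(\overline F)$ be the images of this point under the $N$ embeddings of $K$ into $\overline F$ over $F$. The difference of two points of $X$ is a point of $A$, so we may define
$$
Y := \Big\{y\in X(\overline F) : \sum_{i=0}^{N-1}(x_i-y)=0\Big\}.
$$
Replacing $y$ by $y+Q$ changes the sum by $-NQ$. Hence $Y$ is nonempty, and $A[N]$ acts simply transitively on it. It is stable under $G_F$, which permutes the embeddings. Fix $y\in Y$, and let $\eta\in H^1(F,A[N])$ be the class of the cocycle $\sigma\mapsto\sigma y-y$. Both $\eta$ and $\xi$ map to the class of $X$ in $H^1(F,A)$. So $\xi-\eta$ is the Kummer class of a point of $A(F)$. In particular, $\eta\in\Sel_N^T(A/F)$ and $\res_T(\xi-\eta)\in D_T$. It remains to show that $\eta$ becomes trivial over $K_v$ for each $v\in T$.

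Fix $v\in T$ and an embedding $\overline F\subset\overline{F_v}$. Let $\gamma$ generate $\Gal(K_v/F_v)$. After renumbering, we have $x_0\in X(K_v)$ and $x_i=\gamma^ix_0$. Define two points of $A(K_v)$ by
$$
P := \gamma x_0-x_0, \qquad R := \sum_{i=0}^{N-1}(x_i-x_0).
$$
Then $y=x_0+Q$ with $NQ=R$. For $\sigma\in G_{K_v}$ we have $\sigma y-y=\sigma Q-Q$. Thus the restriction of $\eta$ to $K_v$ is the Kummer class of $R$, and we must show that $R\in NA(K_v)$.

Denote reduction by a tilde. Since $K_v/F_v$ is totally ramified, $\gamma$ acts trivially on the residue field. Therefore
$$
\gamma^ix_0-x_0 = P+\gamma P+\cdots+\gamma^{i-1}P
$$
reduces to $i\widetilde P$. Taking $i=N$ gives $N\widetilde P=0$. Summing over $0\le i<N$ gives
$$
\widetilde R=\frac{N(N-1)}{2}\widetilde P, \qquad\text{so}\qquad 2\widetilde R=0.
$$
Reduction is bijective on $2N$-torsion, and $A[2]=NA[2N]$. So there is a point $Z\in A[2N]\subset A(F_v)$ such that $R-NZ$ reduces to zero. The kernel of reduction in $A(K_v)$ is a pro-$\ell$ group, where $\ell\nmid N$ is the residue characteristic. It is therefore divisible by $N$, and $R\in NA(K_v)$.
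\end{proof}

\begin{cor}
\label{onefield}
For every prime power $p^a$,
$$
\rk_{p^a}(\Sh(A/K)) \ge \rk_{p^a}\big(L_T/(L_T\cap W_{T,K})\big)-\rk(A(F))-2g.
$$
\end{cor}

\begin{proof}
By Proposition \ref{kernel}, the image of $\Phi_K$ is a finite subgroup of $\Sh(A/K)$ that surjects onto $L_T/((L_T\cap W_{T,K})+D_T)$. The group $A(F)$, and hence $D_T$, is generated by $\rk(A(F))+2g$ elements. Now apply Lemma \ref{groups}(i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $v\in T$. The cyclic extensions $K_v$ and $K'_v$ of $F_v$ are linearly disjoint, so $G_{K_v}$ and $G_{K'_v}$ generate $G_{F_v}$. A homomorphism $G_{F_v}\to A[N]$ that vanishes on both subgroups is therefore zero. By \eqref{localH1}, this means that $W_{T,K}\cap W_{T,K'}=0$. Hence the natural map
$$
L_T\too L_T/(L_T\cap W_{T,K})\oplus L_T/(L_T\cap W_{T,K'})
$$
is injective. By Proposition \ref{Llarge} and Lemma \ref{groups}(i), the values of $\rk_{p^a}$ on the two summands add up to at least $2g|T|$. The theorem follows on adding the inequalities of Corollary \ref{onefield} for $K$ and for $K'$.
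\end{proof}

\section{Ranks and local torsion over $\Q$}

We now estimate how often the lower bound in Theorem \ref{key} is large. Fix $g\ge1$ and $N\ge2$.

\begin{defn}
\label{family}
Consider the equations
\begin{equation}
\label{curve}
y^2=x^{2g+1}+c_2x^{2g-1}+c_3x^{2g-2}+\cdots+c_{2g+1}
\end{equation}
with $c_k\in\Z$ and with nonzero discriminant. Such an equation is \emph{reduced} if there is no prime $\ell$ with $\ell^{2k}\mid c_k$ for all $k$. Let $\cH_g$ be the family of the Jacobians of these curves, indexed by the reduced equations. Fix positive constants $\lambda_2,\ldots,\lambda_{2g+1}$, and define the \emph{height} of \eqref{curve} to be $\max_k\lambda_k|c_k|^{1/k}$. The \emph{upper} and \emph{lower density} of a subset of $\cH_g$ are the upper and lower limits, as $X\to\infty$, of its proportion among the members of height at most $X$.
\end{defn}

Suitable choices of the $\lambda_k$ give the orderings of \cite{BS} and \cite{BG}. Put $w=2+3+\cdots+(2g+1)$. The number of integral tuples $(c_k)$ of height at most $X$ is asymptotic to a constant times $X^w$. By the usual sieve, the reduced equations make up a proportion $1/\zeta(2w)>1/2$ of them.

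\begin{thm}[Bhargava-Shankar, Bhargava-Gross]
\label{average}
The sum of $|\Sel_2(J/\Q)|$ over the $J\in\cH_g$ of height at most $X$ is $O(X^w)$.
\end{thm}

\begin{proof}
By the main theorems of \cite{BS} (for $g=1$) and \cite{BG} (for all $g$), the average of $|\Sel_2(J/\Q)|$ is $3$ for the orderings used there. Changing the $\lambda_k$ changes heights by a bounded factor.
\end{proof}

\begin{lem}
\label{ranks}
Let $F$ be $\Q$ or a quadratic field. There is $C_1>0$ such that, for all $\rho\ge0$, the set of $J\in\cH_g$ with $\rk(J(F))>\rho$ has upper density at most $C_12^{-\rho/2}$.
\end{lem}

\begin{proof}
It is enough to treat a quadratic field $F=\Q(\sqrt d)$, where $d$ is a squarefree integer. Then $\rk(J(F))=\rk(J(\Q))+\rk(J^d(\Q))$, where $J^d$ is the quadratic twist. The equation of $J^d$ is obtained by replacing $c_k$ with $d^kc_k$ and then reducing. This operation is an involution of $\cH_g$, and it multiplies heights by at most $|d|$. So Theorem \ref{average} shows that the sum of
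$$
2^{\rk(J(\Q))}+2^{\rk(J^d(\Q))}
$$
over the $J$ of height at most $X$ is $O(X^w)$. Each $J$ with $\rk(J(F))>\rho$ contributes at least $2^{\rho/2}$ to this sum.
\end{proof}

For a finite set $\Sigma$ of primes and a principally polarized $A/\Q$, put
$$
\nu_\Sigma(A) := |\Sigma\cap\cP_N(A/\Q)|.
$$

\begin{prop}
\label{torsion}
There are a Galois number field $k_0\supset\Q(\mu_{2N})$ and constants $\delta,q_0>0$ with the following property. If $\Sigma$ is a finite set of primes $q>q_0$ that split completely in $k_0$, then the set of $J\in\cH_g$ with $\nu_\Sigma(J)<\delta|\Sigma|$ has upper density at most $2e^{-\delta|\Sigma|/4}$.
\end{prop}

\begin{proof}
Let $U\subset\mathbf{A}^{2g}_{\Z[1/2N]}$ be the space of equations \eqref{curve} with invertible discriminant, and let $\mathcal J\to U$ be the relative Jacobian. The scheme $V$ of isomorphisms $(\Z/2N\Z)^{2g}\to\mathcal J[2N]$ is finite \'etale over $U$, of degree $b:=|\mathrm{GL}_{2g}(\Z/2N\Z)|$. Choose a Galois number field $k_0\supset\Q(\mu_{2N})$ over which $V$ has a geometrically irreducible component. This component has dimension $2g$, and it stays geometrically irreducible modulo all but finitely many primes. By the Lang-Weil estimate \cite{LW}, its reduction at a prime of $k_0$ with residue field $\F_q$ has $q^{2g}+O(q^{2g-1/2})$ points. So there is $q_0>2N$ such that $|V(\F_q)|\ge q^{2g}/2$ whenever $q>q_0$ splits completely in $k_0$.

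For such $q$, let $U_q$ be the image of $V(\F_q)$ in $U(\F_q)$. Put $\delta=1/(4b)$. Then $|U_q|\ge2\delta q^{2g}$. If the equation of $J$ reduces into $U_q$, then $J$ has good reduction at $q$ and the finite \'etale group scheme $J[2N]$ over $\Z_q$ is constant. Thus $q\in\cP_N(J/\Q)$.

Choose a tuple $(c_k)$ uniformly modulo $\prod_{q\in\Sigma}q$. The events that it reduces into $U_q$, for $q\in\Sigma$, are independent, and each has probability at least $2\delta$. By Chernoff's inequality, the probability that fewer than $\delta|\Sigma|$ of them occur is at most $e^{-\delta|\Sigma|/4}$. The integral tuples of height at most $X$ become equidistributed modulo $\prod_{q\in\Sigma}q$ as $X\to\infty$. Since more than half of them are reduced equations when $X$ is large, the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sequence}}

Let $F$ be a quadratic field, let $n\ge2$, and put $N=n^*$. Let $q_1<q_2<\cdots$ be the primes that are congruent to $1$ modulo $2N$ and split in $F$. For each $i$, let $\iota_i,\iota_i':F\to\Q_{q_i}$ be the two embeddings, and let $u_i\in\Z$ be a primitive root modulo $q_i$.

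Fix $t\ge1$. Put $\Sigma_t=\{q_1,\ldots,q_t\}$ and $m=q_1\cdots q_t$. By the Chinese remainder theorem, there is $\alpha\in\cO_F$ such that
\begin{equation}
\label{alpha}
\iota_i(\alpha)\equiv q_i \quad\text{and}\quad \iota'_i(\alpha)\equiv u_iq_i \pmod{q_i^2} \qquad (1\le i\le t).
\end{equation}
We take its coordinates in a fixed integral basis to lie in $[0,m^2)$. Let $\alpha'$ be the conjugate of $\alpha$, and define
$$
K_t := F[x]/(x^N-\alpha), \qquad K_t' := F[x]/(x^N-\alpha').
$$
Both polynomials are Eisenstein at every prime of $F$ dividing $m$. So $K_t$ and $K'_t$ are fields of degree $N$ over $F$, totally ramified at those primes. The relative discriminant of $K_t/F$ divides $N^N\alpha^{N-1}$, and the norm of $\alpha$ is $O(m^4)$. The prime number theorem in arithmetic progressions gives $\log m=O(t\log 2t)$. Hence $\log|\disc(K_t)|=O(t\log 2t)$.

\begin{prop}
\label{uniform}
For every principally polarized abelian variety $A/\Q$ of dimension $g\ge1$,
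$$
\rk_n(\Sh(A/K_t)) \ge 2g\,\nu_{\Sigma_t}(A)-2g-\rk(A(F)).
$$
\end{prop}

\begin{proof}
Let $T$ be the set of primes of $F$ above $\Sigma_t\cap\cP_N(A/\Q)$. Then $|T|=2\nu_{\Sigma_t}(A)$, and condition (i) of Theorem \ref{key} holds. Let $v\in T$ lie above $q=q_i$. Every element of $1+q\Z_q$ is an $N$-th power. So, by \eqref{alpha}, the completions of $K_t$ and $K'_t$ above $v$ are
$$
\Q_q\big(\sqrt[N]{q}\big) \quad\text{and}\quad \Q_q\big(\sqrt[N]{u_iq}\big)
$$
in some order. Since $q\equiv1\pmod N$, the elements $q$ and $u_iq$ form a basis of $\Q_q^\times/(\Q_q^\times)^N\cong(\Z/N\Z)^2$. By Kummer theory, the two completions are linearly disjoint. Thus condition (ii) holds as well.

Let $p^a$ exactly divide $n$. Then $p^{2a-1}\mid N$, and Theorem \ref{key} gives
$$
\rk_{p^a}(\Sh(A/K_t))+\rk_{p^a}(\Sh(A/K'_t)) \ge 4g\,\nu_{\Sigma_t}(A)-4g-2\,\rk(A(F)).
$$
The nontrivial automorphism of $F$ extends to an isomorphism of fields $K_t\to K'_t$. Because $A$ is defined over $\Q$, this induces $\Sh(A/K_t)\cong\Sh(A/K'_t)$. So the two terms on the left are equal. Dividing by $2$ and taking the minimum over $p$ proves the proposition.
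\end{proof}

\begin{proof}[Proof of Theorem \ref{sequence}]
For (i), note that a prime $q_i$ of good reduction lies in $\cP_N(A/\Q)$ exactly when it splits completely in $F(A[2N])$. By the Chebotarev density theorem,
$$
\lim_{t\to\infty}\frac{\nu_{\Sigma_t}(A)}{t}=\frac{1}{[F(A[2N]):F(\mu_{2N})]}>0.
$$
Now (i) follows from Proposition \ref{uniform}.

For (ii), let $k_0$, $\delta$ and $q_0$ be as in Proposition \ref{torsion}. By the Chebotarev density theorem, there is $\beta>0$ such that, for large $t$, at least $\beta t$ of the primes in $\Sigma_t$ exceed $q_0$ and split completely in $k_0$. Put $c=\delta\beta/4$. By Proposition \ref{torsion} and Lemma \ref{ranks}, the inequalities
$$
\nu_{\Sigma_t}(J)\ge4ct, \qquad \rk(J(F))\le4ct
$$
hold for all $J\in\cH_g$ outside a set of upper density at most
$$
2e^{-ct}+C_12^{-2ct}\le(2+C_1)e^{-ct}.
$$
When they hold, Proposition \ref{uniform} gives $\rk_n(\Sh(J/K_t))\ge4ct-2g$, which is at least $ct$ for large $t$. This proves (ii) for large $t$. The finitely many remaining $t$ are covered by enlarging $C$.
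\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r$ such that $G$ embeds in $(\Z/n\Z)^r$. Apply Theorem \ref{sequence}(ii) with $g=1$ and any quadratic field $F$. Take $K=K_t$, where $ct\ge r$ and $Ce^{-ct}\le\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{cyclic}}

Put $g=1$ and $N=n^*$, and choose $r$ such that $G$ embeds in $(\Z/n\Z)^r$. Let $k_0$, $\delta$ and $q_0$ be as in Proposition \ref{torsion}. Let $\omega$ be the number of primes dividing $n$, and fix $s\ge2$ with $\omega/s\le\epsilon/2$. We construct $s$ cyclic fields and show that one of them has the required property.

Choose distinct primes $\ell_1,\ldots,\ell_s\equiv1\pmod N$ that are unramified in $k_0$, and surjective characters $\psi_i:G_\Q\to\Z/N\Z$ of conductor $\ell_i$. The field cut out by $\psi_i$ is totally ramified at $\ell_i$, while $k_0$ and the fields cut out by the other $\psi_j$ are unramified there. So these $s+1$ fields are linearly disjoint. Let $t$ be a large integer. By the Chebotarev density theorem, for each $i$ there is a set $T_i$ of $t$ primes $q>\max(q_0,\ell_1,\ldots,\ell_s)$ that split completely in $k_0$ and satisfy
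$$
\psi_i(\Frob_q)=1, \qquad \psi_j(\Frob_q)=0 \quad (j\ne i).
$$
Each $q\in T_1\cup\cdots\cup T_s$ is congruent to $1$ modulo $N$, so there is a surjective character $G_\Q\to\Z/N\Z$ of conductor $q$. Choose one for each $q$, and let $\chi$ be their sum. Let $M_i$ be the field cut out by $\chi+\psi_i$. It is cyclic of degree $N$ and totally ramified at every prime of $T_1\cup\cdots\cup T_s$.

Let $i\ne j$ and $q\in T_i$. The map
$$
(\chi+\psi_i,\ \chi+\psi_j):G_{\Q_q}\too(\Z/N\Z)^2
$$
sends inertia onto the diagonal. It sends a Frobenius element to a pair whose entries differ by $1$. It is therefore surjective, so the completions of $M_i$ and $M_j$ above $q$ are linearly disjoint. We apply Theorem \ref{key} over $\Q$ with $T=T_i\cap\cP_N(E/\Q)$. For every elliptic curve $E/\Q$ and every $p^a$ exactly dividing $n$, it gives
\begin{equation}
\label{pair}
\rk_{p^a}(\Sh(E/M_i))+\rk_{p^a}(\Sh(E/M_j)) \ge 2\nu_{T_i}(E)-4-2\,\rk(E(\Q)).
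\end{equation}

Call $E$ \emph{exceptional} if $\rk(E(\Q))>\delta t/2$, or if $\nu_{T_i}(E)<\delta t$ for some $i$. By Lemma \ref{ranks} and Proposition \ref{torsion}, the exceptional curves have upper density at most $C_12^{-\delta t/4}+2se^{-\delta t/4}$. We take $t$ so large that this is less than $\epsilon/2$ and that $\delta t-4\ge2r$.

If $E$ is not exceptional, the right side of \eqref{pair} is at least $2r$. So, for each $p$, at most one index $i$ has $\rk_{p^a}(\Sh(E/M_i))<r$. Hence $G$ embeds in $\Sh(E/M_i)$ for all but at most $\omega$ indices $i$.

Let $f_i(X)$ be the proportion of curves of height at most $X$ for which $G$ does not embed in $\Sh(E/M_i)$. For all large $X$, we have shown that
$$
\frac1s\sum_{i=1}^sf_i(X) \le \frac{\omega}{s}+\frac{\epsilon}{2} \le \epsilon.
$$
So some index $i$ satisfies $f_i(X)\le\epsilon$ for arbitrarily large $X$. The theorem holds with $K=M_i$. \qed

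\begin{rem}
\label{last}
Our lower bounds come from the primes that ramify in $K$, so $K$ depends on $G$ and on $\epsilon$. The method says nothing about $\Sh(E/\Q)[p]$. It also leaves open an intermediate question. Given a prime $p\ge7$, is there one number field $K$ such that, for every $r$, a positive proportion of the curves $E/\Q$ have $\dim_{\F_p}(\Sh(E/K)[p])>r$?
\end{rem}

\end{document}
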